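\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title[A short proof of G\'at's theorem]{A short proof of G\'at's theorem on
Ces\`aro means of subsequences of Fourier partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A question of Zalcwasser from 1936 concerns the sequences $(n_j)$ along which
the means $\frac1N\sum_{j=1}^N S_{n_j}f$ of trigonometric Fourier partial sums
recover every integrable function $f$ almost everywhere. G\'at proved that the
condition $n_{j+1}\ge(1+j^{-\delta})n_j$ with $0<\delta<1/2$ is sufficient.
We give a short elementary proof, which works for all $0<\delta<1$. It uses a
separate Calder\'on--Zygmund decomposition of $f$ for each partial sum.
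\end{abstract}

\maketitle

\section{Introduction and the main theorem}

Along which increasing sequences $(n_j)$ of positive integers does
\begin{equation}\label{means}
\lim_{N\to\infty}\frac1N\sum_{j=1}^N S_{n_j}f=f
\end{equation}
hold almost everywhere for all $f\in L^1$? The problem goes back to Zalcwasser
\cite{zal}. The purpose of this note is to give a simple proof of the
sufficient condition found by G\'at \cite{gat}.

The partial sums themselves converge a.e.\ when $f\in L^p$, $p>1$, by the
theorems of Carleson \cite{car} and Hunt \cite{hunt}. For $f\in L^1$ they may
diverge a.e., as Kolmogorov \cite{kol} showed, and by a theorem of Totik
\cite{totik} no fixed subsequence avoids this. Averaging changes the picture.
Relation \eqref{means} holds a.e.\ for every $f\in L^1$ if $n_j=j$ (Lebesgue,
see \cite[Chapter III]{zyg}), if $n_j=j^2$ (Zalcwasser \cite{zal}), and for a
certain sequence growing like $\exp(j^{1/3})$ (Belinsky \cite{bel}).
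G\'at \cite{gat} proved it whenever $n_{j+1}\ge(1+j^{-\delta})n_j$ for some
$0<\delta<1/2$. He later showed that it fails for some increasing sequences
\cite{gatdiv}. Polynomial sequences were recently settled by Goginava
\cite{gogpol}.

We view $T=[-\pi,\pi)$ as a circle and write $|E|$ for the Lebesgue measure of
$E\subset T$. The Fourier coefficients, partial sums and Fej\'er means of
$f\in L^1(T)$ are
\begin{gather*}
\hat f(k):=\frac1{2\pi}\int_T f(x)e^{-\imath kx}\,dx,\\
S_nf(y):=\sum_{|k|\le n}\hat f(k)e^{\imath ky},\qquad
\sigma_nf:=\frac1{n+1}\sum_{m=0}^nS_mf.
\end{gather*}
Besides Parseval's identity and basic measure theory, we use only Lebesgue's
theorem that $\sigma_nf\to f$ a.e.\ for every $f\in L^1(T)$. It implies that
the de la Vall\'ee-Poussin means satisfy
\begin{equation}\label{vp}
V_nf:=\frac1n\sum_{m=n}^{2n-1}S_mf=2\sigma_{2n-1}f-\sigma_{n-1}f\to f
\quad\mbox{a.e.}
\end{equation}

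We prove G\'at's theorem in the following form.

\begin{thm}\label{main}
Let $0<\delta<1$, and let $(n_j)$ be a sequence of positive integers such that
\begin{equation}\label{growth}
n_{j+1}\ge\left(1+\frac1{j^{\delta}}\right)n_j
\quad\mbox{for all sufficiently large } j.
\end{equation}
Then \eqref{means} holds almost everywhere for every $f\in L^1(T)$.
\end{thm}

\begin{cor}
If $n_{j+1}\ge qn_j$ for some $q>1$ and all $j$, then \eqref{means} holds
almost everywhere for every $f\in L^1(T)$.
\end{cor}

For the Walsh--Paley system the corollary is due to G\'at \cite{gatwalsh}, and
the range $0<\delta<1$ was reached by Goginava \cite{gogwalsh}. For the
trigonometric system the range $1/2\le\delta<1$ is, to our knowledge, new.

Let us describe the idea. As in \cite{gat}, we compare $S_nf$ with $V_nf$.
The positive frequencies of their difference form the polynomial
\[
Q_nf(y):=\sum_{k=1}^{n-1}\left(1-\frac kn\right)\hat f(n+k)e^{\imath(n+k)y},
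\]
and a comparison of coefficients gives
\begin{equation}\label{diff}
V_nf-S_nf=Q_nf+\overline{Q_n\bar f}.
\end{equation}
The spectrum of $Q_ng$ lies in $(n,2n)$ \emph{whatever the function $g$ is}.
So we lose no orthogonality if we decompose $f$ differently for each $n$, as
$f=g_n+b_n$. We keep the Calder\'on--Zygmund intervals fixed, but make $b_n$
orthogonal on each of them to $e^{\imath nx}$ rather than to the constants.
The functions $g_n$ are uniformly bounded, so the means of $Q_{n_j}g_{n_j}$
tend to zero by orthogonality (Section 4). Outside a small set, all the
functions $Q_nb_n$ have one majorant with small integral (Section 3), so their
means are small for a trivial reason.

In \cite{gat} the orthogonality is applied to $S_{n_j}f-V_{n_j}f$ multiplied
by the Fej\'er mean of a characteristic function. Most of that paper is
devoted to $L^2$ estimates of these products, through Hilbert transforms and
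sums over pairs of intervals, and a further lemma removes the multipliers.
None of these steps is needed here, nor is a density argument.

The individual tools are known. The comparison with $V_n$ and the use of
disjoint spectra together with Calder\'on--Zygmund intervals come from
\cite{gat}. Replacing $f(x)e^{-\imath nx}$ by its mean values on a family of
intervals, and bounding the error by a Marcinkiewicz integral, is a device of
Carleson \cite{car}. Lemma \ref{cz} is also a one-frequency form of the
decomposition of Nazarov, Oberlin and Thiele \cite{not}. Lemma \ref{orth} is
Rajchman's classical subsequence argument for the strong law of large numbers
(see \cite[Section 5.1]{chung}). Our contribution is the observation that the
decomposition may change from one term of \eqref{means} to the next.

\section{A decomposition lemma}

The dyadic intervals are the half-open intervals obtained from $T$ by repeated
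bisection. Fix $f\in L^1(T)$ and $\lambda>\|f\|_1/(2\pi)$. Let $\F$ be the
family of maximal dyadic intervals on which the mean value of $|f|$ exceeds
$\lambda$, and let $F$ be their union. These intervals are disjoint and
different from $T$, and the mean value of $|f|$ on the parent of each is at
most $\lambda$. Hence we have the usual Calder\'on--Zygmund properties
\begin{equation}\label{czprop}
\frac1{|I|}\int_I|f|\le2\lambda\quad(I\in\F),\qquad
|F|\le\frac{\|f\|_1}{\lambda}.
\end{equation}
Also, $|f|\le\lambda$ a.e.\ on $T\setminus F$ by Lebesgue's differentiation
theorem.

\begin{lem}\label{cz}
For every $n\ge1$ we can write $f=g_n+b_n$, where
$\|g_n\|_\infty\le2\lambda$, the function $b_n$ vanishes outside $F$, and
\begin{equation}\label{bad}
\int_Ib_n(x)e^{-\imath nx}\,dx=0,\qquad
\int_I|b_n|\le2\int_I|f|\qquad(I\in\F).
\end{equation}
\end{lem}

\begin{proof}
Put $g_n:=f$ on $T\setminus F$ and
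\[
g_n(x):=\frac{e^{\imath nx}}{|I|}\int_If(t)e^{-\imath nt}\,dt
\qquad(x\in I,\ I\in\F).
\]
Then $b_n:=f-g_n$ satisfies the equality in \eqref{bad}. On $I$ we have
$|g_n|\le|I|^{-1}\int_I|f|\le2\lambda$, which gives the other assertions.
\end{proof}

\section{The integral on $T\setminus3F$}

For $I\in\F$ let $3I$ be the union of $I$ and the two adjacent arcs of the
same length, and let $3F:=\bigcup_{I\in\F}3I$. Thus $|3F|\le3|F|$.
By the definition of $Q_n$, for every $g\in L^1(T)$,
\begin{equation}\label{kernel}
Q_ng(y)=\frac{e^{\imath ny}}{2\pi}\int_Tg(x)e^{-\imath nx}\psi_n(y-x)\,dx,
\end{equation}
where $\psi_n(u):=\sum_{k=1}^{n-1}(1-k/n)e^{\imath ku}$.

\begin{lem}\label{deriv}
For $n\ge1$ and $0<|u|\le\pi$ we have $|\psi_n'(u)|\le\pi^2/u^2$.
\end{lem}

\begin{proof}
Write $\psi_n'(u)=\imath\sum_kc_ke^{\imath ku}$, where $c_k=k(1-k/n)$ for
$0\le k\le n$ and $c_k=0$ otherwise. The second difference
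$c_{k-1}-2c_k+c_{k+1}$ equals $1-1/n$ for $k=0$ and $k=n$, equals $-2/n$ for
$0<k<n$, and vanishes for all other $k$. Multiplying $\psi_n'(u)$ by
$e^{\imath u}-2+e^{-\imath u}=-4\sin^2(u/2)$, we get
\[
4\sin^2(u/2)\,|\psi_n'(u)|\le\sum_k|c_{k-1}-2c_k+c_{k+1}|\le4.
\]
It remains to use $|\sin(u/2)|\ge|u|/\pi$.
\end{proof}

\begin{lem}\label{major}
The functions $b_n$ of Lemma \ref{cz} satisfy
\[
\int_{T\setminus3F}\sup_{n\ge1}|Q_nb_n(y)|\,dy\le2\pi\int_F|f|.
\]
\end{lem}

\begin{proof}
Let $y\notin3F$. For $I\in\F$ let $x_I$ be the center of $I$, and let
$d(y,I)$ be the distance from $y$ to $I$ on the circle. By \eqref{kernel} and
the equality in \eqref{bad},
\[
Q_nb_n(y)=\frac{e^{\imath ny}}{2\pi}\sum_{I\in\F}\int_Ib_n(x)e^{-\imath nx}
\bigl(\psi_n(y-x)-\psi_n(y-x_I)\bigr)\,dx.
\]
By Lemma \ref{deriv} and periodicity, the difference in parentheses has
modulus at most $\pi^2|I|/d(y,I)^2$. So the inequality in \eqref{bad} gives
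\[
|Q_nb_n(y)|\le\pi\sum_{I\in\F}\frac{|I|}{d(y,I)^2}\int_I|f|.
\]
The right-hand side does not depend on $n$. We integrate it term by term,
using
\[
\int_{T\setminus3I}\frac{|I|}{d(y,I)^2}\,dy
\le2\int_{|I|}^\infty\frac{|I|}{t^2}\,dt=2,
\]
and the lemma follows.
\end{proof}

\section{Orthogonality and the proof of the main theorem}

\begin{lem}\label{orth}
Let $\delta$ and $(n_j)$ be as in Theorem \ref{main}. For each $j$ let $h_j$
be a trigonometric polynomial with spectrum in $(n_j,2n_j)$, and suppose that
$M:=\sup_j\|h_j\|_2<\infty$. Then $\frac1N\sum_{j=1}^Nh_j\to0$ almost
everywhere.
\end{lem}

\begin{proof}
Let \eqref{growth} hold for $j\ge j_0$. Finitely many terms do not affect the
limit, so we may assume that $h_j=0$ for $j<j_0$. If $j_0\le i<j\le N$ and
$j-i\ge N^\delta$, then Bernoulli's inequality gives
\[
n_j\ge(1+N^{-\delta})^{j-i}n_i\ge2n_i,
\]
so $h_i$ and $h_j$ are orthogonal. Thus at most
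$N(2N^\delta+1)\le3N^{1+\delta}$ of the inner products
$\langle h_i,h_j\rangle$ with $i,j\le N$ are nonzero, and
\begin{equation}\label{l2}
\Bigl\|\frac1N\sum_{j=1}^Nh_j\Bigr\|_2^2\le\frac{3M^2}{N^{1-\delta}}.
\end{equation}
Fix an integer $p>1/(1-\delta)$, and for $K=1,2,\dots$ put
\[
A_K:=\frac1{K^p}\Bigl|\sum_{j\le K^p}h_j\Bigr|,\qquad
B_K:=\frac1{K^p}\sum_{K^p<j\le(K+1)^p}|h_j|.
\]
By \eqref{l2} and by the triangle inequality, respectively,
\[
\|A_K\|_2^2\le\frac{3M^2}{K^{p(1-\delta)}},\qquad
\|B_K\|_2\le M\frac{(K+1)^p-K^p}{K^p}\le\frac{2^pM}{K}.
\]
Hence $\sum_K(A_K^2+B_K^2)$ is integrable, and $A_K+B_K\to0$ a.e. This proves
the lemma, since $\bigl|\frac1N\sum_{j=1}^Nh_j\bigr|\le A_K+B_K$ for
$K^p\le N<(K+1)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in L^1(T)$ and put
\[
L(y):=\limsup_{N\to\infty}\Bigl|\frac1N\sum_{j=1}^NQ_{n_j}f(y)\Bigr|.
\]
Take any $\lambda>\|f\|_1/(2\pi)$ and write $f=g_n+b_n$ as in Lemma \ref{cz}.
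By Parseval's identity,
$\|Q_ng_n\|_2\le\|g_n\|_2\le2\lambda\sqrt{2\pi}$ for all $n$. So Lemma
\ref{orth} applies to $h_j:=Q_{n_j}g_{n_j}$. Since
$Q_{n_j}f=h_j+Q_{n_j}b_{n_j}$, we obtain
\[
L\le\sup_{n\ge1}|Q_nb_n|\quad\mbox{a.e.}
\]
Lemma \ref{major} and Chebyshev's inequality now give, for every
$\epsilon>0$,
\[
\left|\set{y\in T:L(y)>\epsilon}\right|
\le3|F|+\frac{2\pi}{\epsilon}\int_F|f|.
\]
The left-hand side does not depend on $\lambda$. As $\lambda\to\infty$ we have
$|F|\to0$ by \eqref{czprop}, so the right-hand side tends to zero. Therefore
$L=0$ a.e.

Applying this to both $f$ and $\bar f$, we get from \eqref{diff} that
\[
\frac1N\sum_{j=1}^N\left(V_{n_j}f-S_{n_j}f\right)\to0\quad\mbox{a.e.}
\]
Finally, $n_j\to\infty$, so $V_{n_j}f\to f$ a.e.\ by \eqref{vp}, and
\eqref{means} follows.
\end{proof}

\end{document}
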